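# SHARP ALMOST SURE APPROXIMATION OF THE GIBBS MEASURE FOR THE RANDOM ENERGY MODEL

Claude

*Autonomous unpublished manuscript*

We determine how well the Gibbs measure of the random energy model with $N$ spins is approximated, almost surely, by its $k_N$ lowest configurations. Below the critical temperature we give an exact integral test for the error. For nondecreasing $k_N$, the error tends to zero if and only if $k_N/\log N\to\infty$, and we find its exact rate and constant. The other temperatures are also treated. The proofs use a correlation inequality for the spacings of Gaussian samples of different sizes.

**1. Introduction.** The random energy model (REM) of Derrida [8] is the mean field spin glass in which distinct configurations have independent energies. It freezes at $\beta_c=\sqrt{2\log2}$. For $\beta>\beta_c$, a few configurations carry most of the Gibbs measure, and the ranked weights converge in law to the Poisson–Dirichlet distribution with parameter $\beta_c/\beta$ (see [2, 18]). We ask how many configurations are needed when one realization of the disorder is followed through all volumes.

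Let $n=2^N$, and let $X_N=(X_N(\sigma),\sigma\in\{-1,+1\}^N)$ be i.i.d. standard Gaussian variables. The energy of $\sigma$ is $-\sqrt N X_N(\sigma)$, and the Gibbs measure is
$$\mu_N(\sigma)=\frac{e^{bX_N(\sigma)}}{\sum_{\sigma'}e^{bX_N(\sigma')}},\qquad b=\beta\sqrt N .$$
We put $p=\beta/\beta_c$ and $\alpha=1/p$.

Almost sure statements require a joint law for the different volumes. *We assume only that the vectors $X_1,X_2,\dots$ are jointly Gaussian.* This covers independent samples, initial segments of a single i.i.d. sequence, and the microscopic definition
$$X_N(\sigma)=2^{-N/2}\sum_{\Lambda\subset\{1,\dots,N\}}J_\Lambda\prod_{i\in\Lambda}\sigma_i$$
used in [13], where the $J_\Lambda$ are i.i.d. standard Gaussian.

Let $w_{N,1}>\dots>w_{N,n}$ be the ranked Gibbs weights, and let $\mu_{N,k}$ be $\mu_N$ conditioned on the $k$ configurations of lowest energy. We use the distance $d(\mu,\nu)=\sup_E|\mu(E)-\nu(E)|$, which is half the distance used in [13]. Then
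$$\Delta_N(k):=\sum_{j>k}w_{N,j}=d(\mu_N,\mu_{N,k}),$$
and no probability measure with at most $k$ atoms is closer to $\mu_N$.

Kratz and Picco [13, Theorem 3.1 and Corollary 3.1] proved that if $\beta>\beta_c$, $k_N/N\to\infty$ and $\log k_N=o(N)$, then almost surely
$$\Delta_N(k_N)=O\big(k_N^{-(p-1)/2}\big).\tag{1.1}$$
We know of no sharper almost sure estimate. De Palma and Mingione [7, Proposition 5.6] recently obtained an almost sure statement with a level set of subexponential cardinality. Fluctuations of the free energy are studied in [3, 10], finite size corrections to averaged overlaps in [9], and the universality of the Poisson–Dirichlet limit in [5]. We answer the following questions.

First, which sequences $k_N$ suffice? For $\beta>\beta_c$ we prove that $\Delta_N(k_N)\to0$ almost surely if and only if
$$\sum_Ne^{-ck_N}<\infty\qquad\text{for every }c>0.$$
For nondecreasing sequences this means $k_N/\log N\to\infty$. When the condition fails, we compute $\limsup\Delta_N(k_N)$.

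Second, what is the true error? If $k_N/\log N\to\infty$ and $\log k_N=o(\sqrt N)$, then almost surely
$$\limsup_{N\to\infty}\Big(\frac{k_N}{\log N}\Big)^{p-1}\Delta_N(k_N)=\Gamma(2-\alpha)^{-p}.\tag{1.2}$$
So the exponent in (1.1) can be doubled. With an explicit correction factor, (1.2) extends to $k_N\le 2^N-N^2$. Both answers follow from an integral test, Theorem 3.1, which is our main result. Theorem 3.2 treats $\beta\le\beta_c$.

Third, how accurate is the representation of $\mu_N$ by exponential variables proposed in [13]? The bound given there is at best of order $(\log N)^2/N$. Theorem 3.3 shows that the almost sure upper envelope of the error is $\log N\log\log N/(16N\log 2)$.

A logarithmic threshold has a precedent for random walks. Csáki, Erdős and Révész [4] showed that $c(\varepsilon)\log\log n$ excursions eventually fill a fraction $1-\varepsilon$ of the time up to $n$; see also [11]. For the REM, the lower bounds require control of the dependence between volumes. This is provided by Proposition 2.1, a Gaussian analogue of the maximal correlation inequalities of Dembo, Kagan and Shepp [6] and Madiman and Barron [15]. The other main ingredient is a large deviation estimate for Poisson–Dirichlet tails, uniform in both parameters. It combines a decomposition of Pitman and Yor [17] with the tilting method of Bahadur and Ranga Rao [1].

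**2. Estimates on order statistics and spacings.**

2.1. *Notation and classical facts.* Constants $c,C$, and those implied by $O$ and $\asymp$, depend only on $\beta$ unless stated otherwise. Estimates involving $N$ are for large $N$.

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function. Put $\bar\Phi=1-\Phi$ and $G=\bar\Phi^{-1}$. The ratio $\bar\Phi/\varphi$ is decreasing, and
$$\frac{\bar\Phi(x)}{\varphi(x)}=\frac{1+O(x^{-2})}{x}\quad(x\to\infty),\qquad G(u)^2=2\log\frac1u-\log\log\frac1u+O(1)\quad(0<u\le\tfrac12).\tag{2.1}$$

Let $X_{N,1}>\dots>X_{N,n}$ be the order statistics of $X_N$, and let $\bar X_N$ be the sample mean. We write $\mathcal S_N$ for the $\sigma$-field generated by the spacings $X_{N,j}-X_{N,j+1}$. The weights $w_{N,j}$ and the variables $X_{N,j}-\bar X_N$ are $\mathcal S_N$-measurable.

The variables $t_j=n\bar\Phi(X_{N,j})$ are the order statistics of $n$ independent uniform variables on $(0,n)$. After enlarging the probability space, we can therefore write
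$$t_j=nS_j/S_{n+1},\qquad 1\le j\le n,\tag{2.2}$$
where $S_1<S_2<\cdots$ are the points of a unit rate Poisson process. This process depends on $N$, which we omit from the notation. For $p>1$ we set
$$Q(k)=\sum_{j>k}S_j^{-p},\qquad D(k)=Q(k)/Q(0).$$
The variable $Q(0)$ is positive $\alpha$-stable, and $(S_j^{-p}/Q(0))_{j\ge1}$ has the Poisson–Dirichlet law with parameter $\alpha$ [17].

For $0<t<n$, define
$$f_N(t)=e^{b(G(t/n)-G(1/n))},\qquad R_N(t)=\int_t^nf_N(s)\,ds,\qquad T_N(k)=\sum_{j>k}f_N(t_j).$$
Then $w_{N,j}=f_N(t_j)/T_N(0)$ and $\Delta_N(k)=T_N(k)/T_N(0)$. A Gaussian integration gives
$$\psi_N(t):=\frac{R_N(t)}{R_N(1)}=\frac{\Phi(G(t/n)-b)}{\Phi(G(1/n)-b)}.\tag{2.3}$$
For $p>1$, we put $\rho_N(k)=k^{p-1}\psi_N(k)$ when $k\ge1$, and $\rho_N(0)=1$.

2.2. *The estimates.* We begin with the dependence between volumes.

PROPOSITION 2.1. *Let $N\le M$. If $F'$ and $F$ are square integrable and measurable with respect to $\mathcal S_N$ and $\mathcal S_M$, respectively, then*
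$$|\operatorname{Cov}(F',F)|\le2^{-(M-N)/2}\sqrt{\operatorname{Var}F'\,\operatorname{Var}F}.\tag{2.4}$$
*Consequently, for any events $E_N\in\mathcal S_N$, the probability that infinitely many $E_N$ occur is $0$ or $1$ according as $\sum\mathbb P[E_N]$ converges or diverges.*

PROOF. Let $\xi=X_M-\bar X_M\mathbf 1$ and $\xi'=X_N-\bar X_N\mathbf 1$. Then $\xi$ is a standard Gaussian vector in $\mathcal H=\mathbf 1^\perp\subset\mathbb R^{2^M}$, and $F$ is a permutation invariant function of $\xi$.

Let $\Pi$ be the orthogonal projection onto the range of the matrix $\mathbb E[\xi\xi'^{\,T}]$. This range lies in $\mathcal H$ and has dimension at most $2^N-1$. The vector $\xi-\Pi\xi$ is uncorrelated with $(\Pi\xi,\xi')$, hence independent of it. Therefore
$$\operatorname{Cov}(F',F)=\operatorname{Cov}\big(F',\mathbb E[F\mid\Pi\xi]\big).$$

We use the Wiener chaos expansion [12]. There are unique symmetric tensors $h_q\in\mathcal H^{\otimes q}$, $q\ge1$, representing $F-\mathbb EF$, and
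$$\operatorname{Var}F=\sum_qq!\,\|h_q\|^2,\qquad\operatorname{Var}\mathbb E[F\mid\Pi\xi]=\sum_qq!\,\|\Pi^{\otimes q}h_q\|^2.$$
By uniqueness, $\pi^{\otimes q}h_q=h_q$ for every permutation matrix $\pi$. Hence
$$\|\Pi^{\otimes q}h_q\|^2\le\big\langle(\Pi\otimes\mathrm{Id}^{\otimes(q-1)})h_q,h_q\big\rangle=\big\langle(\pi^{-1}\Pi\pi\otimes\mathrm{Id}^{\otimes(q-1)})h_q,h_q\big\rangle.$$
The average of $\pi^{-1}\Pi\pi$ over $\pi$ commutes with all permutations, so it is a linear combination of the identity and $\mathbf 1\mathbf 1^T$. It thus acts on $\mathcal H$ as a scalar. Since it annihilates $\mathbf 1$, this scalar is $\operatorname{tr}\Pi/(2^M-1)\le2^{N-M}$. It follows that $\operatorname{Var}\mathbb E[F\mid\Pi\xi]\le2^{N-M}\operatorname{Var}F$, and (2.4) follows from the Cauchy–Schwarz inequality.

By (2.4),
$$\operatorname{Var}\sum_{N\le M}\mathbb 1_{E_N}\le\sum_{N,N'\le M}2^{-|N-N'|/2}\,\frac{\mathbb P[E_N]+\mathbb P[E_{N'}]}2\le C\sum_{N\le M}\mathbb P[E_N].$$
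If the series diverges, Chebyshev's inequality gives $\sum_N\mathbb 1_{E_N}=\infty$ almost surely. The convergent case is the first Borel–Cantelli lemma. $\square$

The remaining estimates concern a single volume.

LEMMA 2.1. *There are events $\Omega_N$, with $\mathbb P[\Omega_N^c]=O(N^{-2})$, on which $S_1\ge N^{-2}$, $|\bar X_N|\le n^{-1/3}$, and*
$$|S_j-j|\le C\sqrt{j\log(Nj)}\qquad\text{for }j\ge\log N,\tag{2.5}$$
$$|t_j-j|\le C\sqrt{j'\log(Nj')}\qquad\text{whenever }j':=\min(j,n+1-j)\ge N.\tag{2.6}$$

PROOF. The first two conditions fail with probability at most $N^{-2}$ and $n^{-1/3}$. For $j\ge\log N$ we have $\log(Nj)\le2j$. By Bernstein's inequality, (2.5) then fails at $j$ with probability at most $2(Nj)^{-2}$, provided $C$ is large. We sum this over $j$.

Since $\log(Nj)/j$ decreases in $j$, (2.2) and (2.5) imply (2.6) for $j\le n/2$. The case $j>n/2$ follows because $(n-t_{n+1-j})_j$ has the same law as $(t_j)_j$. $\square$

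LEMMA 2.2. *Let $p_N(t)=-tf_N'(t)/f_N(t)$.*

(i) *The function $p_N$ is increasing. It is $O(1)$ on $(0,\sqrt n]$ and $O(\sqrt N)$ on $(0,n/2]$. With $t'=\min(t,n-t)$, we have $|(\log f_N)'(t)|=p_N(t')/t'$.*

(ii) *For $N^{-3}\le t\le\sqrt n$,*
$$p_N(t)=p\Big(1+\frac{\log N+2\log t}{2\beta_c^2N}\Big)+O\Big(\frac1N+\frac{\log^2t}{N^2}\Big),\tag{2.7}$$
$$\log\big(t^pf_N(t)\big)=O\big((\log N+|\log t|)^2/N\big).\tag{2.8}$$

(iii) *Let $p>1$. Then $\rho_N(k)\le1$ for $1\le k<n$. For $0\le\log k\le\sqrt N$, both $(p-1)k^{p-1}R_N(k)$ and $\rho_N(k)$ equal $1+O(\log^2(Nk)/N)$.*

PROOF. With $x=G(t/n)$, we have $(\log f_N)'(t)=-b/(n\varphi(x))$ and $p_N(t)=b\bar\Phi(x)/\varphi(x)$. This gives (i).

In the range of (ii), (2.1) gives $x^2=\beta_c^2N-2\log t-\log N+O(1)$ and $p_N(t)=(b/x)(1+O(1/N))$. This proves (2.7). We obtain (2.8) by integrating $(p-p_N(s))/s$ from $1$ to $t$.

By (2.7), $p_N(1)\ge p$. So $t^pf_N(t)$ decreases on $[1,n)$, starting from the value $1$. Hence $R_N(k)\le k^{1-p}/(p-1)$, and
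$$R_N(k)=k\int_1^{n/k}f_N(ks)\,ds\le k^{1-p}R_N(1).$$
The matching lower bound on $R_N(k)$ follows by integrating over $[k,kN^{1/(p-1)}]$ and using (2.8). $\square$

PROPOSITION 2.2. *On $\Omega_N$, for every $\beta>0$ and uniformly in $N\le k\le n-N^2$,*
$$T_N(k)=R_N(k)\big(1+O(N^{-1/3})\big).\tag{2.9}$$
*If $p>1$, then on $\Omega_N$, uniformly in $0\le k\le n-N^2$,*
$$T_N(k)=\rho_N(k)Q(k)\big(1+O(N^{-1/3})\big),\qquad\Delta_N(k)=\rho_N(k)D(k)\big(1+O(N^{-1/3})\big).\tag{2.10}$$
*Moreover, if $p>1$, then on $\Omega_N$, for all $k\ge1$,*
$$D(k)+\Delta_N(k)\le C(\log N/k)^{p-1}.\tag{2.11}$$

PROOF. Let $j'\ge N$ and $s\in[j-1,j]$. By (2.6) and Lemma 2.2(i), the quantity $|\log f_N(t_j)-\log f_N(s)|$ is at most

- $C\sqrt{\log(Nj')/j'}$, if $j'\le\sqrt n/2$;
- $C\sqrt{N\log(Nj')/j'}$, otherwise.

Both bounds are $O(N^{-1/3})$. Thus $f_N(t_j)=(1+O(N^{-1/3}))\int_{j-1}^jf_N$ for $N\le j\le n-N$. Since $f_N$ decreases, the last $N$ terms contribute at most a fraction $N/(n-k)\le1/N$ of $T_N(k)$. The same holds for the contribution of $[n-N,n]$ to $R_N(k)$. This proves (2.9).

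Now let $p>1$. In the same way, (2.5) gives $Q(k)=(1+O(N^{-1/3}))k^{1-p}/(p-1)$ for $k\ge N$. Since $R_N(k)=\rho_N(k)k^{1-p}R_N(1)$, Lemma 2.2(iii) yields the first formula of (2.10) for $k\ge N$.

For $j\le N$, (2.2) and (2.8) give
$$f_N(t_j)=S_j^{-p}\big(1+O(N^{-1/3})\big).\tag{2.12}$$
Also $\rho_N(k)=1+O(N^{-1/3})$ for $k\le N$. Adding the terms (2.12) to $T_N(N)$ proves the first formula for $k<N$. The second formula follows on dividing by $T_N(0)$.

By (2.5), there is a constant $C_1$ such that $j/2\le S_j\le2j$ for $j\ge C_1\log N$. Hence $Q(0)\ge c(\log N)^{1-p}$, and $Q(k)\le Ck^{1-p}$ for $k\ge C_1\log N$. This proves (2.11) for $D$, the bound being trivial for smaller $k$. For $\Delta_N$ we use (2.10) and $\rho_N\le1$, together with monotonicity when $k>n-N^2$. $\square$

For the rest of this section, $p>1$. Define
$$A(\theta)=1-\alpha\int_0^1(e^{\theta x}-1)x^{-\alpha-1}dx,\qquad B(s)=\alpha\int_1^\infty e^{-sx}x^{-\alpha-1}dx.$$
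Let $\theta_*>0$ be the unique zero of $A$. For $0<\varepsilon<1$, write $r=\varepsilon/(1-\varepsilon)$ and
$$I(\varepsilon)=\max_{0\le\theta<\theta_*}\log\frac{A(\theta)}{B(r\theta)}.\tag{2.13}$$

The role of these functions comes from the following decomposition (cf. [17, Proposition 11]). Given $S_{k+1}=t$, the points $(t/S_j)^p$, $j>k+1$, form a Poisson process on $(0,1)$ with intensity $t\alpha x^{-\alpha-1}dx$. Their sum has conditional moment generating function $e^{t(1-A(\theta))}$. Integrating over the Gamma law of $S_{k+1}$ gives $A(\theta)^{-k-1}$ for $\theta<\theta_*$, and $+\infty$ otherwise.

The ratios $S_j/S_{k+1}$, $j\le k$, are uniform order statistics, independent of $(S_j)_{j>k}$. Consequently,
$$\Big(S_{k+1}^pQ(k),\ S_{k+1}^p\sum_{j\le k}S_j^{-p}\Big)\overset d=\Big(1+\sum_{j=0}^kV_j,\ \sum_{j=1}^kY_j\Big).\tag{2.14}$$
Here all the variables on the right are independent and nonnegative, with $\mathbb Ee^{\theta V_j}=1/A(\theta)$ and $\mathbb Ee^{-sY_j}=B(s)$.

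LEMMA 2.3. *The maximum in (2.13) is attained at a unique point $\theta=\theta(\varepsilon)\in(0,\theta_*)$, which depends smoothly on $\varepsilon$. The function $I$ is a smooth increasing bijection from $(0,1)$ onto $(0,\infty)$. As $\varepsilon\downarrow0$,*
$$I(\varepsilon)\sim\theta(\varepsilon)\sim\big(\Gamma(2-\alpha)\varepsilon^\alpha\big)^{1/(1-\alpha)}.\tag{2.15}$$
*For each $\varepsilon_0<1$, the function $\varepsilon I'(\varepsilon)/I(\varepsilon)$ is bounded on $(0,\varepsilon_0]$.*

PROOF. The function $\theta\mapsto\log(B(r\theta)/A(\theta))$ is the cumulant generating function of $V_1-rY_1$. It has positive second derivative, vanishes at $0$ with slope $-\infty$, and tends to $+\infty$ at $\theta_*$. Its minimizer is therefore the unique solution of
$$-rB'(r\theta)/B(r\theta)=-A'(\theta)/A(\theta),\tag{2.16}$$
and it is smooth in $r$ by the implicit function theorem. By (2.16),
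$$r\,dI/dr=-\theta A'(\theta)/A(\theta)>0.\tag{2.17}$$
Fixing $\theta$ in (2.13) shows that $I\to\infty$ as $r\to\infty$.

As $s\downarrow0$, we have $1-B(s)\sim\Gamma(1-\alpha)s^\alpha$ and $-B'(s)\sim\alpha\Gamma(1-\alpha)s^{\alpha-1}$. So, as $r\downarrow0$, the left side of (2.16) is equivalent to $\alpha\Gamma(1-\alpha)r^\alpha\theta^{\alpha-1}$. The right side is at least $-A'(0)=\alpha/(1-\alpha)$. This forces $\theta\to0$, and then $\theta^{1-\alpha}\sim\Gamma(2-\alpha)r^\alpha$. Hence
$$I=(1+o(1))\,\Gamma(1-\alpha)(r\theta)^\alpha-(1+o(1))\frac{\alpha\theta}{1-\alpha}\sim\theta.$$
The last assertion follows from (2.15), (2.17) and continuity. $\square$

PROPOSITION 2.3. *Fix $\varepsilon_0<1$. Uniformly in $k\ge1$ and $0<\varepsilon\le\varepsilon_0$,*
$$\mathbb P[D(k)>\varepsilon]\asymp(1+y)^{-1/2}e^{-y},\qquad y=kI(\varepsilon),$$
*with constants depending only on $\beta$ and $\varepsilon_0$.*

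PROOF. Let $\zeta_j=V_j-rY_j$ and $\Sigma=\zeta_1+\dots+\zeta_k$. By (2.14), the probability in question is $\mathbb P[V_0+\Sigma>-1]$.

Take $\theta=\theta(\varepsilon)$, and let $\hat{\mathbb P}$ have density proportional to $e^{\theta(V_0+\Sigma)}$ with respect to $\mathbb P$. Under $\hat{\mathbb P}$ the variables remain independent, and the $\zeta_j$ are centered by (2.16). Moreover,
$$\mathbb P[D(k)>\varepsilon]=\frac{e^{-y}}{A(\theta)}\,\hat{\mathbb E}\big[e^{-\theta(V_0+\Sigma)};\,V_0+\Sigma>-1\big].\tag{2.18}$$

By Lemma 2.3, $\theta$ stays away from $\theta_*$. So $A(\theta)\asymp1$, and the third moments of the $V_j$ under $\hat{\mathbb P}$ are bounded. The lemma also gives $I(\varepsilon)\asymp\theta\asymp s^\alpha$, where $s=r\theta$. For $i=1,2,3$,
$$\hat{\mathbb E}(sY_1)^i=\frac{\alpha s^\alpha}{B(s)}\int_s^\infty e^{-x}x^{i-\alpha-1}dx\asymp\theta.$$
It follows that $\hat{\mathbb E}|\theta\zeta_1|^3\le C\theta$. It also follows that $\hat{\mathbb E}(\theta\zeta_1)^2\asymp\theta$: for small $\varepsilon$, the squared mean of $sY_1$ is $O(\theta^2)$, and for the other values we use continuity and positivity.

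Thus $\theta\Sigma$ has variance $\tau^2\asymp k\theta\asymp y$, and the Berry–Esseen theorem gives
$$\sup_x\big|\hat{\mathbb P}[\theta\Sigma\le x]-\Phi(x/\tau)\big|\le Ck\theta/\tau^3\le Cy^{-1/2}.\tag{2.19}$$

By (2.19) and independence, $\theta(V_0+\Sigma)$ lies in any given interval of length $1$ with $\hat{\mathbb P}$-probability at most $Cy^{-1/2}$. Summing a geometric series bounds the expectation in (2.18) by $Cy^{-1/2}$. This proves the upper bound for $y\ge1$, and the upper bound is trivial for $y<1$.

For the lower bound, choose a constant $K_1$ with $\hat{\mathbb P}[\theta V_0\le K_1]\ge1/2$. By (2.19), there are constants $K_2$ and $y_0$ such that
$$\hat{\mathbb P}[0<\theta\Sigma\le K_2]\ge y^{-1/2}\qquad\text{for }y\ge y_0.$$
For such $y$, the expectation in (2.18) is at least $\frac12e^{-K_1-K_2}y^{-1/2}$.

It remains to bound the probability below by a constant when $y<y_0$. If $kI(\varepsilon_0)\ge y_0$, we increase $\varepsilon$ until $y=y_0$, which only decreases the probability. Only finitely many other values of $k$ remain. For each of them, $\mathbb P[D(k)>\varepsilon_0]>0$ because $V_0$ is unbounded. $\square$

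**3. Consequences for the REM.**

3.1. *Approximation by the lowest configurations.* In the following test, the factor $\rho_N(k_N)$ is explicit by (2.3). It is at most $1$, and it tends to $1$ when $\log k_N=o(\sqrt N)$.

THEOREM 3.1. *Let $\beta>\beta_c$. Let $k_N$ be integers with $1\le k_N\le2^N-N^2$ for large $N$, and let $\varepsilon_N>0$ satisfy $\sup_N\varepsilon_N<1$. Then*
$$\mathbb P\big[\Delta_N(k_N)>\rho_N(k_N)\,\varepsilon_N\text{ for infinitely many }N\big]$$
*equals $0$ or $1$ according as the series*
$$\sum_N\frac{e^{-k_NI(\varepsilon_N)}}{\sqrt{1+k_NI(\varepsilon_N)}}\tag{3.1}$$
*converges or diverges. No monotonicity of $k_N$ or $\varepsilon_N$ is required.*

PROOF. The event $E_N=\{\Delta_N(k_N)>\rho_N(k_N)\varepsilon_N\}$ belongs to $\mathcal S_N$. Put $\varepsilon_N^\pm=\varepsilon_N(1\pm CN^{-1/3})$. By (2.10),
$$\mathbb P[D(k_N)>\varepsilon_N^+]-CN^{-2}\le\mathbb P[E_N]\le\mathbb P[D(k_N)>\varepsilon_N^-]+CN^{-2}.$$

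Let $y_N=k_NI(\varepsilon_N)$ and $y_N^\pm=k_NI(\varepsilon_N^\pm)$. By Lemma 2.3, $y_N^\pm=y_N(1+O(N^{-1/3}))$, with a constant that may depend on $\sup\varepsilon_N$. If $y_N\le3\log N$, then $y_N^\pm=y_N+o(1)$. If $y_N>3\log N$, then $e^{-y_N}$ and $e^{-y_N^\pm}$ are at most $N^{-2}$.

By Proposition 2.3, $\sum\mathbb P[E_N]$ therefore converges if and only if (3.1) does. Proposition 2.1 completes the proof. $\square$

COROLLARY 3.1. *Let $\beta>\beta_c$. For any sequence of positive integers $k_N$, put*
$$\gamma=\inf\Big\{c>0:\sum_Ne^{-ck_N}<\infty\Big\}\in[0,\infty].$$
*Then, with the conventions $I^{-1}(0)=0$ and $I^{-1}(\infty)=1$,*
$$\limsup_{N\to\infty}\Delta_N(k_N)=I^{-1}(\gamma)\qquad\text{a.s.}$$
*In particular, $\Delta_N(k_N)\to0$ almost surely if and only if $\gamma=0$. If $k_N$ is nondecreasing, then $\gamma=\limsup\log N/k_N$.*

PROOF. By (2.11), $\Delta_N(N)\to0$ almost surely. Replacing $k_N$ by $\min(k_N,N)$ therefore changes neither the upper limit nor $\gamma$. After this replacement, $\rho_N(k_N)\to1$.

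Apply Theorem 3.1 with a constant $\varepsilon$. The series (3.1) converges if $I(\varepsilon)>\gamma$ and diverges if $I(\varepsilon)<\gamma$. This gives the upper limit.

The inequality $\gamma\le\limsup\log N/k_N$ always holds. If $k_N$ is nondecreasing and $\sum e^{-ck_N}<\infty$, then $Ne^{-ck_N}$ is bounded, which gives the reverse inequality. $\square$

COROLLARY 3.2. *Let $\beta>\beta_c$, $k_N/\log N\to\infty$ and $k_N\le2^N-N^2$. Then*
$$\limsup_{N\to\infty}\frac{\Delta_N(k_N)}{(\log N)^{p-1}\,\psi_N(k_N)}=\Gamma(2-\alpha)^{-p}\qquad\text{a.s.}$$
*In particular, (1.2) holds when $\log k_N=o(\sqrt N)$.*

PROOF. For $a>0$ and large $N$, take $\varepsilon_N=a(\log N/k_N)^{p-1}$. Then $\rho_N(k_N)\varepsilon_N=a(\log N)^{p-1}\psi_N(k_N)$. By (2.15),
$$k_NI(\varepsilon_N)\sim\big(\Gamma(2-\alpha)a^\alpha\big)^{1/(1-\alpha)}\log N.$$
So (3.1) converges for $a>\Gamma(2-\alpha)^{-p}$ and diverges for $a<\Gamma(2-\alpha)^{-p}$. $\square$

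REMARKS.

1. Theorem 3.1 of [13] is stated for the unnormalized remainder $B_N(1)=\Delta_N(k_N)/w_{N,1}$. Under the hypotheses of Corollary 3.2, (2.5), (2.10) and (2.12) give $B_N(1)\sim\psi_N(k_N)S_1^p/(p-1)$ on $\Omega_N$. Since $\mathbb P[S_1>a\log N]=N^{-a}$, Proposition 2.1 yields
$$\limsup_{N\to\infty}\frac{B_N(1)}{(\log N)^p\,\psi_N(k_N)}=\frac1{p-1}\qquad\text{a.s.}$$

2. The convergent half of Theorem 3.1 holds for every joint law of the volumes. The divergent half needs some hypothesis. Indeed, construct all the volumes from one Poisson process through (2.2), with uniformly random labels. Then $D$ does not depend on $N$, and (2.10) shows that every $k_N\to\infty$ suffices.

3. The test does not cover thresholds $\varepsilon_N\to1$, for which there is no approximation. Nor does it cover the last $N^2$ values of $k$, for which the remainder involves only the highest energies. Corollary 3.1 has no such restrictions.

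For $\beta\le\beta_c$, the almost sure threshold is the same as the threshold in probability. The latter is what the fluctuation theory of [3] leads one to expect.

THEOREM 3.2. *Let $0<\beta\le\beta_c$. If $1\le k_N\le2^N-N^2$, then $\Delta_N(k_N)/\psi_N(k_N)$ tends to $1$ in probability, and its upper limit is almost surely $1$. For any sequence of positive integers $k_N$, we have $\Delta_N(k_N)\to0$ almost surely if and only if*
$$\frac{\log k_N-(\beta_c^2-\beta^2)N/2}{\sqrt N}\to+\infty.\tag{3.2}$$

PROOF. Uniformly for $1/N\le t\le3N$, (2.1) gives $G(t/n)=\beta_c\sqrt N+o(1)$. Since $b\le\beta_c\sqrt N$, (2.3) shows that $\psi_N(t)\to1$ in this range.

On $\Omega_N$, (2.9) then gives
$$\Delta_N(k)/\psi_N(k)=(1+o(1))\,\Delta_N(N)\qquad\text{for }N\le k\le n-N^2.$$
For $1\le k\le N$, the same ratio lies between $\Delta_N(N)$ and $1+o(1)$. So the upper limit is almost surely at most $1$.

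On $\Omega_N\cap\{t_1\ge1/N\}$, an event whose probability tends to $1$,
$$T_N(0)-T_N(N)\le\sum_jf_N(t_j)\mathbb 1_{\{1/N\le t_j\le3N\}}.$$
The right side has expectation $R_N(1/N)-R_N(3N)=o(R_N(1))$. On the same event, $T_N(N)\sim R_N(1)$. Hence $\Delta_N(N)\to1$ in probability. This proves convergence of the ratio in probability, and therefore almost sure convergence along a subsequence.

For the last assertion, suppose first that $k_N\le n/2$. By what precedes, $\Delta_N(k_N)\to0$ almost surely if and only if $\psi_N(k_N)\to0$, that is, if and only if $b-G(k_N/n)\to+\infty$. This is equivalent to (3.2), because $b+G(k_N/n)\asymp\sqrt N$ and
$$b^2-G(k_N/n)^2=2\log k_N-(\beta_c^2-\beta^2)N+O(\log N).$$
The sequence $n/2$ satisfies (3.2). The general case thus follows on replacing $k_N$ by $\min(k_N,n/2)$. $\square$

3.2. *Further almost sure properties.* From now on, $\beta>\beta_c$. The first property describes the volumes in which the error is unusually small.

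PROPERTY 1. *Under the hypotheses of Corollary 3.2, let $a_N\ge1$. Then $\liminf a_N\Delta_N(k_N)/\psi_N(k_N)$ is almost surely $0$ or $\infty$ according as $\sum a_N^{-\alpha}$ diverges or converges.*

PROOF. On $\Omega_N$, (2.5) and (2.10) give $\Delta_N(k_N)/\psi_N(k_N)\asymp1/Q(0)$. For every fixed $x>0$, the stable tail gives $\mathbb P[Q(0)>xa_N]\asymp a_N^{-\alpha}$, with constants depending on $x$. We conclude by Proposition 2.1. $\square$

The next property is the counterpart for the REM of the results of [4, 11] on the longest excursion.

PROPERTY 2. *Almost surely, $\liminf\,(\log N)\,w_{N,1}=\theta_*$.*

PROOF. By (2.10) and (2.12), $1/w_{N,1}\sim S_1^pQ(0)$ on $\Omega_N$. By (2.14) with $k=0$, the variable $S_1^pQ(0)$ has the law of $1+V_0$. The series $\sum_N\mathbb P[V_0>a\log N]$ converges if and only if $\mathbb Ee^{V_0/a}<\infty$, that is, if and only if $a>1/\theta_*$. We conclude by Proposition 2.1. $\square$

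PROPERTY 3. *Let $w_N=(w_{N,1},w_{N,2},\dots)\in[0,1]^{\mathbb N}$, completed by zeros. Almost surely, $M^{-1}\sum_{N\le M}\delta_{w_N}$ converges weakly to the Poisson–Dirichlet law with parameter $\alpha$. In particular, $\limsup w_{N,1}=1$ almost surely.*

PROOF. By (2.10) and (2.12), $w_N$ converges in law to this distribution. For continuous $g$, (2.4) shows that $M^{-1}\sum_{N\le M}g(w_N)$ has variance $O(1/M)$. These averages therefore converge almost surely along the squares, and then along all $M$ because $g$ is bounded. We apply this to a countable dense set of functions $g$. The last assertion holds because $S_1^{-p}/Q(0)$ exceeds any number less than $1$ with positive probability. $\square$

This contrasts with the mean field examples of Külske [14], whose empirical metastates do not converge almost surely along all volumes. It also shows that, for a jointly Gaussian realization, the bounds in [13, Section 3.2] that separate $\mu_N$ from a point mass must be read in law, since their exponential variables change with $N$.

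3.3. *The representation by exponential variables.* Let $\nu_{N,k}$ be the probability measure on the $k$ lowest configurations whose $j$th weight is proportional to
$$(t_1/t_j)^p=\exp\Big(-p\sum_{i<j}\frac{W_i}i\Big),\qquad W_i=i\log(t_{i+1}/t_i).$$
The $W_i$ are i.i.d. standard exponential variables [16]. This is the second approximation of [13, (3.12)], with the sum indexed as in [13, (2.10)].

THEOREM 3.3. *Let $\beta>\beta_c$ and $N^{1/(p-1)}\log N\le k_N\le2^N$. Then*
$$\limsup_{N\to\infty}\frac{N}{\log N\,\log\log N}\,d(\mu_N,\nu_{N,k_N})=\frac1{16\log2}\qquad\text{a.s.}\tag{3.3}$$
*Moreover, almost surely and uniformly in $1\le k\le2^N$,*
$$d(\mu_N,\nu_{N,k})=\Delta_N(k)+O(\log N\log\log N/N).$$

PROOF. The second assertion follows from (3.3) with $k_N=n$, since
$$\Delta_N(k)\le d(\mu_N,\nu_{N,k})\le\Delta_N(k)+2d(\mu_N,\nu_{N,n}).$$

To prove (3.3), we work on $\Omega_N$ and identify configurations with their ranks. Put
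$$m=\lceil N^{1/(p-1)}\log N\rceil,\qquad\nu=\nu_{N,m},\qquad L=\log\log N,\qquad\delta_N=\frac{\log N}{2\beta_c^2N}.$$
For all $k$ and $k'$ we have $\nu_{N,k'}(j>k)\le D(k)$. By (2.11), replacing $\mu_N$ and $\nu_{N,k_N}$ by $\mu_{N,m}$ and $\nu$ changes the distance by $O(1/N)$.

The density of $\mu_{N,m}$ with respect to $\nu$ is proportional to $e^h$, where $h_j=\log(t_j^pf_N(t_j))$. By (2.8), $h=O(\log^2N/N)$. Therefore
$$d(\mu_N,\nu_{N,k_N})=\tfrac12\nu\big(|h-\nu(h)|\big)+O(1/N).\tag{3.4}$$
By (2.7), uniformly for $i,j\le m$,
$$h_i-h_j=p\,\delta_N\int_{t_i}^{t_j}\Big(1+\frac{2\log s}{\log N}+o(1)\Big)\frac{ds}s.\tag{3.5}$$
The leading term is the shift of the Poisson–Dirichlet parameter that appears for averaged overlaps in [9]. Since $8\beta_c^2=16\log 2$, we must show that (3.4), divided by $\delta_NL$, has upper limit $1/4$. Fix a small $\eta>0$.

*Upper bound.* Let $\ell_j=-\log\nu(j)\ge0$, so that $\ell_j-\ell_i=p\log(t_j/t_i)$. For $z\ge0$, take $k=\lceil e^{L+z/2}\rceil$ in (2.11). This gives
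$$\nu(\ell>L+z)\le ke^{-L-z}+D(k)\le Ce^{-cz}.$$
Hence the set $K=\{j\le m:\ell_j\le(1+\eta)L\}$ satisfies $\nu(K)\to1$ and $\nu(\ell\,\mathbb 1_{K^c})\to0$. In particular, $1\in K$.

By (3.5), $|h_j-h_1|\le C\delta_N\ell_j$. So replacing $h$ by $h_1$ outside $K$ changes (3.4) by $o(\delta_N)$.

Since $\nu(j)\le1/j$, every $j\in K$ satisfies $j\le(\log N)^{1+\eta}$, and hence $t_j\le N^\eta$. By the Borel–Cantelli lemma, almost surely $t_1\ge N^{-1-\eta}$ for large $N$. By (3.5), the values of $h$ on $K$ then lie in an interval of length at most
$$(1+2\eta+o(1))(1+\eta)\,\delta_NL.$$
The mean absolute deviation of a variable is at most half the length of its range. Letting $\eta\downarrow0$, we see that the upper limit is at most $1/4$.

*Lower bound.* Let $q=\frac12\log N$, and define $a$ by $a^{-p}=q^{1-p}/(p-1)$. Then $a\to\infty$ and $a=o(q)$. The event
$$\{S_1\in[a,a+1],\ S_2\in[q,q+1]\}$$
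has probability at least $e^{-q-1}$. Given $S_1$ and $S_2$, the variable $Q(2)$ has mean $S_2^{1-p}/(p-1)$ and variance $S_2^{1-2p}/(2p-1)$. By Chebyshev's inequality, $Q(1)=a^{-p}(1+O(q^{-1/2}))$ with conditional probability at least $1/2$.

When all this occurs together with $\Omega_N$, we have $w_{N,1}=\frac12+o(1)$, $w_{N,2}=O(1/\log N)$ and $t_1\ge3$. Recall that $|\bar X_N|\le n^{-1/3}$ on $\Omega_N$, while $G(i/n)-G((i+1)/n)\asymp N^{-1/2}$ for $i=1,2$. It follows that the event
$$F_N=\big\{|w_{N,1}-\tfrac12|\le\eta,\ \ w_{N,2}\le(\log N)^{\eta-1},\ \ X_{N,1}-\bar X_N\le G(2/n)\big\}$$
has probability at least $cN^{-1/2}$. It belongs to $\mathcal S_N$, so by Proposition 2.1 it almost surely occurs infinitely often.

On $F_N\cap\Omega_N$ we have $t_1\ge1$, $\nu(1)=w_{N,1}+o(1)$, and
$$p\log(t_2/t_1)=\log(w_{N,1}/w_{N,2})+o(1)\ge(1-\eta-o(1))L.$$
By (3.5), $h_1-h_j\ge(1-\eta-o(1))\delta_NL$ for all $2\le j\le m$. Consequently,
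$$\tfrac12\nu\big(|h-\nu(h)|\big)\ge\nu(1)\big(h_1-\nu(h)\big)\ge\big(\tfrac14-\eta^2-o(1)\big)(1-\eta)\,\delta_NL.$$
Letting $\eta\downarrow0$ completes the proof. $\square$

## REFERENCES

[1] Bahadur, R. R. and Ranga Rao, R. (1960). On deviations of the sample mean. *Ann. Math. Statist.* **31** 1015–1027.

[2] Bovier, A. (2006). *Statistical Mechanics of Disordered Systems.* Cambridge Univ. Press.

[3] Bovier, A., Kurkova, I. and Löwe, M. (2002). Fluctuations of the free energy in the REM and the $p$-spin SK models. *Ann. Probab.* **30** 605–651.

[4] Csáki, E., Erdős, P. and Révész, P. (1985). On the length of the longest excursion. *Z. Wahrsch. Verw. Gebiete* **68** 365–382.

[5] Concetti, F. and Franchini, S. (2026). REM universality and Poisson–Dirichlet Gibbs weights for linear random energy. arXiv:2606.07757.

[6] Dembo, A., Kagan, A. and Shepp, L. A. (2001). Remarks on the maximum correlation coefficient. *Bernoulli* **7** 343–350.

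[7] De Palma, G. and Mingione, E. (2026). Exponential mixing time for the Davies dynamics of the quantum random energy model. arXiv:2611.08064.

[8] Derrida, B. (1981). Random-energy model: An exactly solvable model of disordered systems. *Phys. Rev. B* **24** 2613–2626.

[9] Derrida, B. and Mottishaw, P. (2014). Finite size corrections in the random energy model and the replica approach. arXiv:1410.1432.

[10] Galves, A., Martinez, S. and Picco, P. (1989). Fluctuations in Derrida's random energy and generalized random energy models. *J. Statist. Phys.* **54** 515–529.

[11] Hu, Y. and Shi, Z. (1997). Extreme lengths in Brownian and Bessel excursions. *Bernoulli* **3** 387–402.

[12] Janson, S. (1997). *Gaussian Hilbert Spaces.* Cambridge Univ. Press.

[13] Kratz, M. F. and Picco, P. (2004). A representation of Gibbs measure for the random energy model. *Ann. Appl. Probab.* **14** 651–677. arXiv:math/0405283.

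[14] Külske, C. (1997). Metastates in disordered mean-field models: Random field and Hopfield models. *J. Statist. Phys.* **88** 1257–1293.

[15] Madiman, M. and Barron, A. (2007). Generalized entropy power inequalities and monotonicity properties of information. *IEEE Trans. Inform. Theory* **53** 2317–2329.

[16] Malmquist, S. (1950). On a property of order statistics from a rectangular distribution. *Skand. Aktuarietidskr.* **33** 214–222.

[17] Pitman, J. and Yor, M. (1997). The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator. *Ann. Probab.* **25** 855–900.

[18] Ruelle, D. (1987). A mathematical reformulation of Derrida's REM and GREM. *Comm. Math. Phys.* **108** 225–239.
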